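\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\IP{\mathbb P}
\newcommand\IQ{\mathbb Q}
\newcommand\EE{\mathbb E}
\newcommand\en{\mathcal N}
\newcommand\coll{\mathcal C_e}
\newcommand\Err{\mathcal E}
\newcommand\M{\mathcal M}
\newcommand\U{\mathcal U}
\newcommand\R{\mathcal R}
\newcommand\Os{\mathcal O}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fc{\mathfrak c}
\newcommand\fq{\mathfrak q}
\newcommand\br{\mathbf r}
\newcommand\bU{\mathbf U}
\newcommand\eps{\varepsilon}
\newcommand\Tr{\operatorname{Tr}}

\begin{document}
\title[The error term in counting points of fixed degree]{The error term in counting points of fixed degree and bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G50; Secondary 11R04, 11R42, 11P21}
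\keywords{Height, Northcott's Theorem, counting, error term}

\begin{abstract}
Widmer counted the points of degree $e$ over a number field $k$ and of height at most $X$ in projective $n$-space, for $n$ somewhat larger than $5e/2$. With $d=e[k:\IQ]$, his error term saves one power of $X$ over the main term $DX^{d(n+1)}$. We show that for $n>e$ the exponent saved tends to infinity with $d$. For $n>e+2$ and $d\geq2$ we prove that it cannot exceed $(d+1)/2$. In mean square this value is exact if $d\leq3$, and for all $d$ under the Lindel\"of hypothesis for Hecke $L$-functions. For $d\geq 3$ we also improve the error term for arbitrary adelic-Lipschitz heights.
\end{abstract}
\maketitle

\section{Introduction}
Fix a number field $k$ of degree $m$ and positive integers $e,n$, and put $d=me$. Let $\IP^n(k;e)$ be the set of $P\in\IP^n(\overline k)$ with $[k(P):k]=e$. By Northcott's Theorem only finitely many of these points have absolute multiplicative Weil height $H(P)\leq X$. We denote their number by $Z_H(\IP^n(k;e),X)$.

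For a number field $K$ of degree $d$, Schanuel \cite{Scha} showed that $\IP^n(K)$ has asymptotically $S_K(n)X^{d(n+1)}$ points of height at most $X$, where, in the usual notation,
\[
S_K(n)=\frac{h_KR_K}{w_K\zeta_K(n+1)}\Big(\frac{2^{r_K}(2\pi)^{s_K}}{\sqrt{|\Delta_K|}}\Big)^{n+1}(n+1)^{r_K+s_K-1}.
\]
For general $e$ and large $X$, Schmidt \cite{S1} proved
\begin{equation}\label{schmidt}
X^{d(\max\{e,n\}+1)}\ll Z_H(\IP^n(k;e),X)\ll X^{d(e+n)}.
\end{equation}
The upper bound holds for all $X$, with a constant depending only on $m,e,n$. Let $\coll$ be the set of extensions of $k$ of degree $e$ in $\overline k$, and write
\[
D=\sum_{K\in\coll}S_K(n),\qquad \Err(X)=Z_H(\IP^n(k;e),X)-DX^{d(n+1)}.
\]
The estimate
\begin{equation}\label{old}
\Err(X)\ll X^{d(n+1)-1}
\end{equation}
is due to Schanuel for $e=1$ (with an extra logarithm if $d=n=1$), to Schmidt \cite{S2} for $k=\IQ$ and $n>e=2$, and to Gao \cite{Gao} for $k=\IQ$ and $n>e>2$. Widmer \cite{W1} proved it for every $k$ when $n>5e/2+4+2/d$. He did so for all adelic-Lipschitz heights, and suggested that $n>e$ should suffice. Guignard \cite{Gu} later extended these results by means of height zeta functions. For $n=1$ there is a formula of another shape, due to Masser and Vaaler \cite{MV}.

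This article is about the true size of $\Err(X)$; we claim no novelty for the main term. If $d=1$ the jumps of the counting function show that the exponent in (\ref{old}) is best possible. So we suppose throughout that $d\geq2$.

\begin{theorem}\label{th1}
Suppose that $e=1$ or $n>e$, and that $(m,e,n)\neq(1,2,3)$. Put
\[
\kappa=\max\Big\{\frac{2d}{d+1},\ \frac{d^{1/3}}{40}\Big\}.
\]
Then for $X\geq1$ and $\eps>0$ we have
\[
Z_H(\IP^n(k;e),X)=DX^{d(n+1)}+O(X^{d(n+1)-\kappa+\eps}).
\]
The implied constant depends on $k,e,n$ and $\eps$.
\end{theorem}

The first value of $\kappa$ corresponds to Landau's exponent for counting ideals. We know of no earlier estimate for $\Err(X)$ in which the exponent saved is unbounded. The next theorem shows how far one can go.

\begin{theorem}\label{th2}
Suppose that $n>e+2$. For all large $X$ we have
\[
\Big(\frac1X\int_X^{2X}\Err(x)^2\,dx\Big)^{1/2}\gg X^{d(n+1)-(d+1)/2}.
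\]
If $d\leq3$, the left-hand side is $O(X^{d(n+1)-(d+1)/2+\eps})$ for every $\eps>0$. This upper bound holds for all $d$ under the Lindel\"of hypothesis $(\mathrm L_{1/2})$ stated in Section \ref{secmain}.
\end{theorem}

For example, the number of quadratic points of $\IP^5$ over $\IQ$ is $DX^{12}+O(X^{32/3+\eps})$, and the root mean square of the error is $X^{21/2+o(1)}$. In the example $k=\IQ(i)$, $e=2$, $n=11$ of \cite{W1}, the error $O(X^{47})$ becomes $O(X^{46.4+\eps})$, and it is not $o(X^{45.5})$.

The natural conjecture for $n>e+2$ is that Theorem \ref{th1} holds with $\kappa=(d+1)/2$. We do not prove this. For $k=\IQ(i)$ and $e=1$ it is equivalent, by M\"obius inversion, to the conjectured bound in Gauss's circle problem. Under the Lindel\"of hypothesis we obtain $\kappa=d/2$.

Like Schmidt, Gao and Widmer we count in each field and then sum. Fields of large discriminant are treated by successive minima, in the manner of Schmidt and Gao. In the other fields we express the count as a derivative of the $(n+1)$-st moment, over the Arakelov class group, of the number of lattice points in a box. Such integrals go back to Hecke; compare the zeta function approach of \cite{Gu} and the expansion in Hecke characters of Batyrev and Tschinkel \cite{BT}. The norm form controls the dual lattice, as in Skriganov's work \cite{Sk}. The exponent $d^{1/3}$ comes from Vinogradov's method. The lower bound uses Hardy's idea \cite{Ha} of testing an error term against a single frequency, and here we must rule out cancellation between the infinitely many fields.

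Section \ref{secprel} recalls adelic-Lipschitz heights and sets up the integrals. In Section \ref{secmain} we state the main result, which contains Theorem \ref{th1}, and in Section \ref{secproof} we prove it. Theorem \ref{th2} is proved in Section \ref{secmean}.

\section{Adelic-Lipschitz heights and ideal lattices}\label{secprel}
\subsection{Preliminaries}
From now on we assume $e=1$ or $n>e$. The letter $K$ denotes a field in $\coll$, $\Delta=|\Delta_K|$, $q=r_K+s_K$, and $\fb$ runs over the non-zero ideals of $\Os_K$. Implied constants never depend on $K$. The small positive number $\eps$ may change from line to line, and $A$ is an arbitrarily large constant. There are $O(l^\eps)$ ideals of norm $l$. We put
\[
V=h_KR_K/w_K,\qquad c_K=2^{r_K}(2\pi)^{s_K}/\sqrt\Delta.
\]
The residue of $\zeta_K$ is $c_KV$, and $\Delta^{-\eps}\ll c_KV\ll\Delta^\eps$ by the Siegel--Brauer Theorem.

By \cite{S3} there are $O(T^{(e+2)/4})$ fields in $\coll$ with $\Delta\leq T$. Set $\gamma=(2n-e-2)/4$ if $e>1$ and $\gamma=2$ if $e=1$. Then
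\begin{equation}\label{fields}
\sum_{T\leq\Delta<2T}\Delta^{-n/2}\ll T^{-\gamma}.
\end{equation}
We always have $\gamma\geq1/2$, and $\gamma\geq3/2$ if $n>e+2$.

Let $d_v$ be the local degree at a place $v$, and let $K_\infty=\prod_{v\mid\infty}K_v$. For $x\in K_\infty$ write $Nx=\prod|x_v|^{d_v}$ and $\|x\|=\max|x_v|$. We regard $\br=(r_v)\in(0,\infty)^q$ as an element of $K_\infty$. A \emph{box} with radii $\br$ is a translate of $\{x;\,|x_v|\leq r_v\text{ for all }v\}$. An \emph{ideal lattice} is a set $\Lambda=z\fa$ with $z\in K_\infty^*$ and $\fa$ a fractional ideal. Its norm is $N\Lambda=Nz\,N\fa$ and its determinant is $2^{-s_K}\sqrt\Delta\,N\Lambda$. Duals and Fourier transforms are taken with respect to the trace form. The dual of $\Lambda$ is an ideal lattice of norm $1/(\Delta N\Lambda)$.

\begin{lemma}\label{box}
Put $y=N\br/N\Lambda$. A box with radii $\br$ contains
\[
\ll\min\{1+y,\ y/\sqrt\Delta+\sqrt\Delta\}
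\]
points of $\Lambda$. If it is centred at $0$, it contains $\gg y/\sqrt\Delta$ points and $\ll y$ non-zero points.
\end{lemma}
\begin{proof}
Distinct points $x,x'$ of $\Lambda$ satisfy $N(x-x')\geq N\Lambda$. Subdividing at one place, we cover the box by $O(1+y)$ boxes with at most one point each. A centred box with $y<1$ has no non-zero point. The lower bound is Blichfeldt's principle. Finally, majorize the box by a non-negative function with integral $\ll N\br$ whose Fourier transform is supported in a box with radii $\br^{-1}$. Poisson summation and the first bound, applied to the dual, give $\ll(y/\sqrt\Delta)(1+\Delta/y)$.
\end{proof}

\subsection{Adelic-Lipschitz systems}
We recall the definitions of \cite{W1}. An \emph{adelic-Lipschitz system} on $K$ consists of continuous maps $N_v:K_v^{n+1}\to|K_v|_v$, one for each place, which vanish only at $0$ and satisfy $N_v(\omega z)=|\omega|_vN_v(z)$. For finite $v$ they satisfy the ultrametric inequality, and almost all are the maximum norm. For infinite $v$ the set $\{N_v=1\}$ is covered by the images of $M_v$ maps on $[0,1]^{d_v(n+1)-1}$ with Lipschitz constant $L_v$. The associated height on $\IP^n(K)$ is $H_\en=\prod_vN_v^{d_v/d}$.

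There are $b_v\in|K_v^*|_v$ with $b_v\leq1$, almost all equal to $1$, such that $N_v(z)\geq b_v\max_i|z_i|_v$. A \emph{uniform} system $\en$ on $\coll$ is a choice of a system on each $K$ for which $M_v$, $L_v$ and $\prod_vb_v^{-1}$ are bounded independently of $K$. Our constants may depend on these bounds. In particular $H_\en\gg H$. The height of $P\in\IP^n(k;e)$ is computed with the system on $k(P)$. Maximum norms at all places give $H_\en=H$.

By \cite{W2} (see \cite[Theorem 4.1]{W1}) the number of $P\in\IP^n(K)$ with $H_\en(P)\leq X$ is asymptotic to $D_KX^{d(n+1)}$ for an explicit constant $D_K$, and $D_K\ll\Delta^{-n/2+\eps}$ by \cite[Section 4.3]{W1}. So $D_\en=\sum_KD_K$ converges by (\ref{fields}). We define
\begin{align*}
Z_K^*(u)&=|\{(P,\fb);\ P\in\IP^n(K),\ H_\en(P)^dN\fb\leq u\}|,\\
E_K(u)&=Z_K^*(u)-\zeta_K(n+1)D_Ku^{n+1}.
\end{align*}

For non-zero $x\in K^{n+1}$ let $\mathfrak i(x)$ be the fractional ideal with $|\mathfrak i(x)|_v=N_v(x)$ for all finite $v$. The $x$ with $N_v(x)\leq1$ for all finite $v$ form an $\Os_K$-module $\M$. It has finite index in $(\fc^{-1})^{n+1}$ for an integral ideal $\fc$ with $N\fc\ll1$. We have $x\in\fa\M$ if and only if $\mathfrak i(x)\fa^{-1}$ is integral.

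\subsection{Integration over the Arakelov class group}
Let $G$ be the group of pairs $a=(\br,\fa)$ modulo the pairs $((|\alpha|_v)_{v\mid\infty},\alpha\Os_K)$ with $\alpha\in K^*$. Put
\[
|a|=N\br/N\fa,\qquad\Lambda_a=\br^{-1}\fa,\qquad\M_a=\br^{-1}\fa\M.
\]
The two lattices are defined up to multiplication by an element of $K_\infty$ whose components have modulus $1$. We only use functions invariant under such multiplications.

Let $d^*\br=\prod d_v\,dr_v/r_v$, and give $G$ the induced measure divided by $w_K$. The fibres $G_u=\{|a|=u\}$ carry measures with $\int_G=\int_0^\infty\int_{G_u}du/u$, and each has volume $V$. Choose coordinates $x_P$ for each $P\in\IP^n(K)$. Unfolding the action of $K^*$ gives
\begin{equation}\label{unfold}
\int_G\sum_{0\neq x\in\M_a}\Phi(x,a)\,da=\sum_{P,\fb}\int\Phi\big(\br^{-1}x_P,(\br,\mathfrak i(x_P)\fb^{-1})\big)\,d^*\br,
\end{equation}
and likewise on each fibre. Under this correspondence
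\[
|a|\prod_{v\mid\infty}N_v(x_v)^{d_v}=H_\en(P)^dN\fb.
\]
Write $\partial=u\,d/du$ and $\partial^{-1}f(u)=\int_0^uf(y)\,dy/y$. The volume formula for a simplex now shows that
\begin{multline}\label{riesz}
\int_{G_u}|\{0\neq x\in\M_a;\ N_v(x_v)\leq1\text{ for }v\mid\infty\}|\,da\\
=\sum_{H_\en(P)^dN\fb\leq u}\frac1{(q-1)!}\log^{q-1}\frac u{H_\en(P)^dN\fb}=\partial^{1-q}Z_K^*(u).
\end{multline}
These identities also hold for $n=0$. With the maximum norms $Z_K^*$ then counts ideals.

For the Weil height the integrand in (\ref{riesz}) is $\nu^{n+1}-1\ll\nu^n(\nu-1)$, where $\nu$ is the number of $x\in\Lambda_a$ with $\|x\|\leq1$. Apply (\ref{riesz}) with $2u$ in place of $u$, bound $\nu^n$ by Lemma \ref{box}, and integrate $\nu-1$ using the case $n=0$. Since $H_\en\gg H$, we obtain for every uniform system
\begin{equation}\label{triv}
Z_K^*(u)+|E_K(u)|\ll u^{1+\eps}\Delta^\eps\big(u/\sqrt\Delta+\sqrt\Delta\big)^n.
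\end{equation}

\section{The main result}\label{secmain}
A unitary character of $G$ has the form $\chi(\br,\fa)=\chi(\fa)\prod r_v^{id_v\tau_v}$ with real $\tau_v$. It is an unramified Hecke character, in general of infinite order. We write
\[
L(s,\chi)=\sum_\fb\chi(\fb)N\fb^{-s},\qquad C(\chi)=\prod_{v\mid\infty}(1+|\tau_v|)^{d_v}.
\]
For $0<\eta\leq1/2$ consider the following hypothesis.
\begin{itemize}
\item[$(\mathrm L_\eta)$] For each $\eps>0$ we have $L(1-\eta,\chi)\ll(\Delta C(\chi))^\eps$, for all $K\in\coll$ and all unitary characters $\chi$ of $G$.
\end{itemize}
As $\chi$ may be twisted by $|\cdot|^{it}$, this concerns the whole line $\Re s=1-\eta$. Thus $(\mathrm L_{1/2})$ is the Lindel\"of hypothesis for these $L$-functions.

Let $Z_\en(\IP^n(k;e),X)$ be the number of $P\in\IP^n(k;e)$ with $H_\en(P)\leq X$.

\begin{theorem}\label{main}
Let $d=me\geq2$, suppose that $e=1$ or $n>e$, and let $\en$ be a uniform adelic-Lipschitz system on $\coll$. For $X\geq1$ we have
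\[
Z_\en(\IP^n(k;e),X)=D_\en X^{d(n+1)}+O(X^{d(n+1)-\kappa+\eps})
\]
in each of the following cases:
\begin{itemize}
\item[(a)] $\kappa=2d/(d+2)$;
\item[(b)] $\kappa=2d/(d+1)$, if $H_\en=H$ and $(m,e,n)\neq(1,2,3)$;
\item[(c)] $\kappa=d^{1/3}/40$, if $H_\en=H$;
\item[(d)] $\kappa=\eta d$, if $H_\en=H$ and $(\mathrm L_\eta)$ holds.
\end{itemize}
\end{theorem}

Parts (b) and (c) give Theorem \ref{th1}. Part (a) improves the exponent in \cite[Theorem 3.1]{W1} for all $d\geq3$, although we do not make the dependence on $\en$ explicit.

By Littlewood's classical argument, $(\mathrm L_\eta)$ holds if the functions $L(s,\chi)$ have no zeros in $\Re s>1-\eta$. Zero-free half-planes have recently been obtained for characters of finite order: over $\IQ$ and $\IQ(\sqrt{-3})$ in \cite{OAI}, and over all number fields by Cureton and Thorner and by Liu (see \cite{Liu}). Part (d) needs the characters of infinite order too, so we leave it conditional and do not use those results.

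For $e>1$ the condition $n>e$ cannot be relaxed. If $n<e$ this follows from (\ref{schmidt}). If $n=e$, a fixed line over $k$ already carries $\gg X^{d(n+1)}$ of the points counted, and only $O(X^{2d})$ of these lie in any given field. Hence the leading constant cannot be $D$.

\section{Proof of the main result}\label{secproof}
\subsection{Summation over the fields}
In this subsection $X\geq1$, $B=X^d$ and $Q\asymp B$.

\begin{lemma}\label{tail}
Suppose $n>e>1$. The number of $P\in\IP^n(k;e)$ with $H(P)\leq X/2$ and $|\Delta_{k(P)}|>Q$ is $\ll B^{n+1-\gamma+\eps}+B^{n+\eps}$.
\end{lemma}
\begin{proof}
For $a\in G_1$ let $\nu(L)$ be the number of $x\in\Lambda_a$ with $\|x\|\leq L$. Ratios of non-zero elements of $\Lambda_a$ lie in $K$. Let $G'$ be the set of $a\in G_1$ for which the ratios of the elements counted by $\nu(X)$ generate $K$ over $k$. Each point in question contributes $\gg1$ to (\ref{riesz}) with $u=B$. After rescaling, it therefore suffices to bound
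\[
\sum_{\Delta>Q}\int_{G'}\nu(X)^{n+1}\,da.
\]

Choose $x_1,\dots,x_e\in\Lambda_a$ successively, linearly independent over $k$, with $\lambda_i=\|x_i\|$ minimal. Then $\lambda_1\geq1$. Multiplying by an integral basis of $k$, we see that the ordinary successive minima of $\Lambda_a$ are comparable to the $\lambda_i$, each taken $m$ times. So
\begin{equation}\label{minima}
\nu(L)\asymp\prod_i\max\{1,L/\lambda_i\}^m,\qquad\prod_i\lambda_i^m\asymp\sqrt\Delta.
\end{equation}
If $\lambda_e\leq X$ then $\nu(X)\ll B/\sqrt\Delta$. By (\ref{fields}) these $a$ contribute $\ll B^{n+1-\gamma+\eps}$.

Now let $a\in G'$ with $\lambda_e>X$, and let $j$ be minimal with $k(x_2/x_1,\dots,x_j/x_1)=K$. Then $\lambda_j\leq X$. Also $j-1\leq e/2$, since $j-1$ independent ratios lie in a proper subfield. Fix powers of two $L\leq L'$, and let $G''$ be the set of these $a$ with $L/2<\lambda_1\leq L$ and $L'/2<\lambda_j\leq L'$. There are $O(B^\eps)$ choices of $L,L'$. On $G''$ we have, by (\ref{minima}),
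\begin{equation}\label{nus}
\nu(L')\ll(L'/L)^{d/2},\qquad\nu(X)\ll\nu(L')(X/L')^{m(e-1)}.
\end{equation}
We claim that
\begin{equation}\label{claim}
\sum_K\int_{G''}\nu(L')\,da\ll B^\eps(LL')^{d(e+1)/2}.
\end{equation}

The extension $K/k$ has $O(1)$ intermediate fields. So some combination $y_0$ of $x_1,\dots,x_j$ with bounded integer coefficients satisfies $k(y_0/x_1)=K$. For any $y\in\Lambda_a$, a proper intermediate field contains at most one of the numbers $(y+hy_0)/x_1$ with $h\in\mathbb Z$. Hence there are $\gg\nu(L')$ pairs $(x,y)\in\Lambda_a^2$ with $\|x\|\leq L$, $\|y\|\ll L'$ and $k(y/x)=K$.

We integrate the number of such pairs using (\ref{unfold}) in dimension one. This gives a sum over numbers $\alpha$ of degree $e$ over $k$ and ideals $\fa=(1,\alpha)\fb^{-1}$ of $K=k(\alpha)$. The weight of $(\alpha,\fa)$ is the measure of the set of $\br$ with
\[
N\br=N\fa,\qquad1\leq r_vL,\qquad|\alpha|_v\ll r_vL'.
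\]
It is $O(B^\eps)$, and it vanishes unless $N\fb\leq L^d$.

Suppose such an $\br$ exists. By Dirichlet's unit theorem there is $\beta\in k^*$ such that $\beta N_{K/k}\fa$ belongs to a fixed finite set of integral ideals and $|\beta|_w\prod_{v\mid w}r_v^{d_v/d_w}\asymp1$ for each infinite place $w$ of $k$. The polynomial $\beta N_{K/k}(1+\alpha t)$ lies in $\Os_k[t]$, and all conjugates of its $i$-th coefficient are $\ll L^{e-i}L'^i$. There are $\ll(LL')^{d(e+1)/2}$ such polynomials. Each determines $\beta$, leaves $O(1)$ choices for $\alpha$ and $N\fb$, and so leaves $O(B^\eps)$ choices for $\fb$. This proves (\ref{claim}).

Since $m(e-1)(e+2)\leq d(e+1)$, we deduce from (\ref{nus}) and (\ref{claim}) that
\[
\sum_K\int_{G''}\nu(X)^{e+2}\,da\ll B^\eps L'^{d(e+1)}(X/L')^{m(e-1)(e+2)}\ll B^{e+1+\eps}.
\]
The remaining $n-e-1$ factors $\nu(X)$ are each $\ll B$.
\end{proof}

\begin{lemma}\label{sum}
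We have
\begin{multline*}
Z_\en(\IP^n(k;e),X)-D_\en B^{n+1}\\
=\sum_K\ \sum_{\Delta N\fb\leq Q}\mu(\fb)E_K(B/N\fb)+O(B^{n+1-\min\{1,\gamma\}+\eps}).
\end{multline*}
\end{lemma}
\begin{proof}
We may discard the fields with $\Delta>Q$, by Lemma \ref{tail}, the bound $H_\en\gg H$ and (\ref{fields}). For the other fields we count all of $\IP^n(K)$. By (\ref{schmidt}), each proper intermediate field adds $O(B^{(n+1)/2})$ points. The total added is $O(B^{n+1/2-\gamma})$.

By M\"obius inversion the error for $\IP^n(K)$ is $\sum_\fb\mu(\fb)E_K(B/N\fb)$. By (\ref{triv}) the terms with $\Delta N\fb>Q$ contribute $\ll B^{1+\eps}\Delta^{n/2}$. Summing this over $\Delta\leq Q$ gives an admissible error.
\end{proof}

\subsection{Arbitrary systems}
Here $|z|$ is the euclidean norm on $K_v^{n+1}$, and $v$ runs over the infinite places. The functions $N_v$ need not be smooth, so the saving has to come from their homogeneity.

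\begin{lemma}\label{dual}
Let $T\geq1$ and $F_v(z)=w_v(|z|)|z|^{it_v}g_v(z)$. Here $w_v$ is a fixed smooth function supported in $[1,2]$, $t_v\ll T$ is real, and $g_v$ is a function on $\IP^n(K_v)$ whose derivatives of each order $j\geq0$ are $\ll_jT^j$. If $\Gamma$ is an ideal lattice with $N\Gamma\geq1/\delta$, then
\[
\sum_{0\neq\xi\in\Gamma^{n+1}}\prod_v|\widehat F_v(\xi_v)|\ll\delta T^{d/2+\eps}(1+\delta T^{d/2+1})^n.
\]
\end{lemma}
\begin{proof}
Split the sum into dyadic ranges $U_v\leq\max\{1,|\xi_v|\}<2U_v$. By Lemma \ref{box} a range has $\ll\delta N\bU(1+\delta N\bU)^n$ terms. As $\widehat F_v(\xi)\ll(1+|\xi|/T)^{-A}$, we may assume that all $U_v\leq T^{1+\eps}$.

Define $F_v^\flat$ like $F_v$, with $-yw_v'(y)$ in place of $w_v(y)$. For $\rho>0$ the function $h(\rho)=\rho^{d_v(n+1)+it_v}\widehat F_v(\rho\xi_v)$ is the transform of $w_v(|z|/\rho)|z|^{it_v}g_v(z)$ at $\xi_v$. So $\rho h'(\rho)$ is the corresponding function for $F_v^\flat$. Both transforms are invariant under scalars of modulus $1$. Sobolev's inequality for $h$ on $[1,2]$ therefore gives
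\[
|\widehat F_v(\xi_v)|^2\ll\int_{\rho\in K_v,\ 1\leq|\rho|\leq2}\big(|\widehat F_v|^2+|\widehat{F_v^\flat}|^2\big)(\rho\xi_v)\,d\rho.
\]
Let $\Omega_v$ be the sum of the squared moduli of the derivatives of $\widehat F_v$ and $\widehat{F_v^\flat}$ of order at most $2n+2$. Then $\int\Omega_v\ll1$ by Plancherel's formula. By Sobolev's inequality again, the last integrand is $\ll\int_{|\zeta-\rho\xi_v|\leq1}\Omega_v(\zeta)\,d\zeta$. Integrating over $\rho$ first, we get
\begin{equation}\label{tube}
|\widehat F_v(\xi_v)|^2\ll U_v^{-d_v}\int_{\operatorname{dist}(\xi_v,K_v\zeta)\leq1}\Omega_v(\zeta)\,d\zeta.
\end{equation}

Partition the infinite places into sets $S,S'$, each of total degree at most $d/2+1$. Fix $\zeta_v\neq0$ for $v\in S$. We count the $\xi$ in our range with $\operatorname{dist}(\xi_v,K_v\zeta_v)\leq1$ for all $v\in S$.

Each $\zeta_v$ is a zero of at most $n$ of the forms $\sum_il^i\xi_i$, $l=0,\dots,nq$. By compactness one of these forms has modulus $\gg|\zeta_v|$ at every $\zeta_v$. Use it as a coordinate in place of $\xi_0$. It takes $\ll1+\delta N\bU$ values. Once its value is fixed, each other coordinate lies in a box with radii $O(1)$ on $S$ and $O(U_v)$ on $S'$. There is no non-zero $\xi$ unless $\delta N\bU\gg1$. So the count is $\ll\delta N\bU(1+\delta T^{d/2+1+\eps})^n$.

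By (\ref{tube}), the sum of $\prod_{v\in S}|\widehat F_v(\xi_v)|^2$ over our range is bounded by a constant times this quantity times $\prod_{v\in S}U_v^{-d_v}$. The same holds for $S'$. Cauchy's inequality now bounds the contribution of the range by a constant times $\delta(N\bU)^{1/2}(1+\delta T^{d/2+1+\eps})^n$.
\end{proof}

\begin{lemma}\label{als}
For $u\geq\Delta$ we have $E_K(u)\ll u^{n+1+\eps}\Delta^{-n/2}(\Delta/u)^{2/(d+2)}$.
\end{lemma}
\begin{proof}
Let $\fq_i\fc^{-1}$ be the ideal of $i$-th coordinates of those $x\in\M$ whose earlier coordinates vanish, and put $\fq=\prod\fq_i$. Then $\M$ has index $I=N\fq$ in $(\fc^{-1})^{n+1}$ and contains $(\fq\fc^{-1})^{n+1}$. Moreover $\det\M_a\asymp I(\sqrt\Delta/|a|)^{n+1}$.

Fix a smooth $w\geq0$ supported in $[1,2]$ with $\int w(y)\,dy/y=1$, and put $W(x)=\prod_vw(|x_v|)/d_v$. The function $\varrho_v(z)=|z|/N_v(z)$ on $\IP^n(K_v)$ is $\ll1$. By (\ref{unfold}),
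\begin{equation}\label{Zint}
Z_K^*(u)=\int_G\sum_{x\in\M_a}W(x)\,\mathbf 1_{[0,1]}\Big(\frac{|a|}u\prod_v\Big(\frac{|x_v|}{\varrho_v(x_v)}\Big)^{d_v}\Big)\,da.
\end{equation}
Only $1\ll|a|\ll u$ contributes. Replacing the sum by the integral over $x$ divided by $\det\M_a$ gives $D'u^{n+1}$, where $D'\ll\Delta^{-n/2+\eps}/I$ is independent of $u$. It suffices to prove the estimate for $Z_K^*(u)-D'u^{n+1}$, since letting $u\to\infty$ then shows that $D'=\zeta_K(n+1)D_K$.

Applying Lemma \ref{box} to one coordinate after another gives
\[
Z_K^*(u)\ll u^\eps V\prod_i\Big(\frac u{\sqrt\Delta N\fq_i}+\sqrt\Delta\Big)\ll u^{n+1+\eps}\Delta^{-n/2}\Big(\frac1I+\frac\Delta u\Big).
\]
This settles the case $\Delta I>u$. Otherwise put $T=(u/(\Delta I))^{2/(d+2)}\geq1$. It is enough to obtain the error
\begin{equation}\label{target}
O(u^{n+1+\eps}\Delta^{-n/2}I^{-1}T^{-1}).
\end{equation}

Cover $\IP^n(K_v)$ with bounded overlap by balls $\omega$ of radius $1/T$. Take a subordinate partition of unity $\psi_\omega$ with $j$-th derivatives $\ll_jT^j$. Let $\varrho_\omega^+$ and $\varrho_\omega^-$ be the supremum and infimum of $\varrho_v$ on $\omega$. By continuity, a vector $z$ above $\omega$ with $\varrho_\omega^-<|z|<\varrho_\omega^+$ is within $O(1/T)$ of $\{N_v=1\}$. By the Lipschitz condition this neighbourhood has volume $O(1/T)$. Hence
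\begin{equation}\label{osc}
\int_{\IP^n(K_v)}\sum_\omega\psi_\omega\cdot\big((\varrho_\omega^+)^{d_v(n+1)}-(\varrho_\omega^-)^{d_v(n+1)}\big)\ll1/T.
\end{equation}

Choose smooth functions $f^-\leq\mathbf 1_{[0,1]}\leq f^+$ on $[0,\infty)$ which agree outside $|\log y|\leq1/T$ and have $j$-th derivatives $\ll_jT^j$. Insert the partitions of unity in (\ref{Zint}), and replace $\varrho_v$ by $\varrho_\omega^\pm$ and $\mathbf 1_{[0,1]}$ by $f^\pm$. This gives upper and lower bounds for $Z_K^*(u)$, to which we apply Poisson summation in the range $1\ll|a|\ll u$. By (\ref{osc}) the zero frequency gives $D'u^{n+1}$ with an error (\ref{target}). This error also covers the omitted small values of $|a|$.

For the other frequencies use Mellin inversion for $f^\pm$ on the line $s=\eps+it$. The transform is $\ll(1+|t|)^{-1}(1+|t|/T)^{-A}$. The summand becomes an integral of $(u/|a|)^s\prod_vF_v(x_v)$, where
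\[
F_v(z)=d_v^{-1}w(|z|)|z|^{-d_vs}\sum_\omega\psi_\omega(z)(\varrho_\omega^\pm)^{d_vs}.
\]
The dual of $\M_a$ lies in $\Gamma^{n+1}$, where $\Gamma$ is the dual of $\fq\fc^{-1}\Lambda_a$. So Lemma \ref{dual} applies with $T+|t|$ in place of $T$ and with $\delta=\Delta I/|a|=(u/|a|)T^{-d/2-1}$. The non-zero frequencies thus contribute
\[
\ll\frac{u^\eps}I\Big(\frac{|a|}{\sqrt\Delta}\Big)^{n+1}\frac u{|a|T}\Big(1+\frac u{|a|}\Big)^n\ll\frac{u^\eps}{IT}\Big(\frac u{\sqrt\Delta}\Big)^{n+1}.
\]
The range of $a$ has measure $\ll Vu^\eps$, and (\ref{target}) follows.
\end{proof}

\subsection{The Weil height}\label{secweil}
Now take the maximum norm at every place. We smooth the problem by a small random change of the height. Let $T\geq1$, and let $\xi$ be a random variable such that $T\log\xi$ has a fixed smooth density supported in $[-1,1]$. Put $\phi_T(y)=\operatorname{Prob}(\xi y\leq1)$. Its Mellin transform is $\widetilde\phi_T(s)=\EE(\xi^{-s})/s$. In vertical strips this is $\ll|s|^{-1}(1+|s|/T)^{-A}$. Define
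\[
\nu_T(a)=\sum_{x\in\Lambda_a}\prod_{v\mid\infty}\phi_T(|x_v|^{d_v})=c|a|+\theta(a),\qquad\Theta_j(u)=\int_{G_u}\theta^j,
\]
where $c=c_K\widetilde\phi_T(1)^q=c_K(1+O(1/T))$.

Take independent copies $\xi_{iv}$ of $\xi$. Let $\widetilde Z(u)$ be the expectation of $Z_K^*(u)$ for the system with $N_v(z)=\max_i\xi_{iv}^{1/d_v}|z_i|$ at the infinite places. By independence and (\ref{riesz}),
\begin{equation}\label{moment}
\widetilde Z(u)=\partial^{q-1}\int_{G_u}(\nu_T^{n+1}-1).
\end{equation}
For the Weil height we have $\widetilde Z(u^-)\leq Z_K^*(u)\leq\widetilde Z(u^+)$, where $u^\pm=u\exp(\pm q/T)$. We expand $(c|a|+\theta)^{n+1}$ and note that $(n+1)^{q-1}Vc_K^{n+1}=\zeta_K(n+1)S_K(n)$. With $Y=u/\sqrt\Delta$ this gives
\begin{equation}\label{expand}
E_K(u)\ll\frac{VY^{n+1}}T+V+\sum_\pm\sum_{j=1}^{n+1}\sum_{l=0}^{q-1}Y^{n+1-j}|\partial^l\Theta_j(u^\pm)|.
\end{equation}

Let $\R(y)=|\{\fb;N\fb\leq y\}|-c_KVy$ and $\xi'=\prod_v\xi_{0v}$. The case $n=0$ of (\ref{riesz}) shows that
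\begin{equation}\label{theta1}
\Theta_1(u)=V+\EE\,(\partial^{1-q}\R)(u/\xi').
\end{equation}
We now give two estimates valid for all $\Theta_j$.

Say that a smooth function $f$ on $[0,\infty)$ has \emph{scale} $U\geq1$ if it vanishes at infinity, $f'$ is supported in a fixed compact subset of $(0,\infty)$, and $\int|f^{(j)}|\ll_jU^{j-1}$ for all $j\geq1$. Thus $\phi_T$ has scale $T$. For $\mathbf f=(f_v)_{v\mid\infty}$ put
\[
\theta_{\mathbf f}(a)=\sum_{x\in\Lambda_a}\prod_vf_v(|x_v|^{d_v})-c_K|a|\prod_v\int_0^\infty f_v.
\]
Let $\partial_v$ be the derivative on $G$ with respect to $d_v\log r_v$. Note that $\partial\int_{G_u}F=\int_{G_u}\partial_vF$ for every $v$.

\begin{lemma}\label{poisson}
If each $f_v$ has scale $U_v$, then for every infinite place $v_0$ and every $l\geq0$,
\[
\partial_{v_0}^l\theta_{\mathbf f}(a)\ll_lU_{v_0}^l\sqrt\Delta\prod_vU_v^{(d_v-1)/2+\eps}.
\]
\end{lemma}
\begin{proof}
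The operator $\partial_v$ replaces $f_v(y)$ by $-yf_v'(y)$, which is $U_v$ times a function of scale $U_v$. So we may take $l=0$. The Fourier transform of $f_v(|x|^{d_v})$ at $\zeta$ is
\[
\ll(1+|\zeta|)^{-(d_v+1)/2}(1+|\zeta|/U_v)^{-A}.
\]
This follows by partial integration, using the bound $J_j(y)\ll y^{-1/2}$ for Bessel functions at complex places. By Lemma \ref{box} the dual of $\Lambda_a$ has $\ll N\br\,\Delta/|a|$ non-zero points in the centred box with radii $\br$. Apply Poisson summation and sum over dyadic $r_v\geq1$.
\end{proof}

Suppose $u\geq\Delta$ and $T\asymp(u/\Delta)^{2/d}$. Then $\sqrt\Delta\,T^{s_K/2}\asymp YT^{-q/2}$, so Lemma \ref{poisson} gives $\partial^l\Theta_j\ll VY^jT^{l-jq/2+\eps}$. For $j\geq2$ and $l<q$ the exponent of $T$ is at most $-1+\eps$. From (\ref{expand}) and (\ref{theta1}) we conclude that
\begin{equation}\label{reduce}
E_K(u)\ll u^{n+1+\eps}\Delta^{-n/2}(\Delta/u)^{2/d}+Y^n\sum_\pm\sum_{l=0}^{q-1}\EE\,|(\partial^{-l}\R)(u^\pm/\xi')|.
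\end{equation}

\begin{lemma}\label{hecke}
Fix $0<\sigma<1$ and $\beta\geq0$. Suppose that $\mathcal L\geq1$ and $|L(\sigma,\chi)|\leq\mathcal LC(\chi)^\beta$ for all unitary characters $\chi$ of $G$. Then for $u\gg1$, $0\leq l<q$ and $1\leq j\leq n+1$,
\[
\partial^l\Theta_j(u)\ll V+(u^\sigma\mathcal LT^{d\beta+\eps})^j.
\]
\end{lemma}
\begin{proof}
For $\Re s>1$, formula (\ref{unfold}) gives
\begin{equation}\label{mellin}
\int_G(\nu_T(a)-1)|a|^{-s}\overline\chi(a)\,da=L(s,\chi)\prod_v\widetilde\phi_T(s+i\tau_v).
\end{equation}
We have $\theta-1=-c|a|$ for small $|a|$, and $\theta$ decays rapidly for large $|a|$. So $f=(\theta-1)|a|^{-\sigma}$ is bounded and integrable. Subtracting $c|a|$ on $|a|\geq1$ in (\ref{mellin}) and continuing analytically, we find that $\widehat f(\chi)$ is the right-hand side of (\ref{mellin}) at $s=\sigma$. Hence
\[
\widehat f(\chi)\ll\mathcal LT^{d\beta+\eps}\prod_v(1+|\tau_v|)^{-1-\eps/q}.
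\]

The characters with $(\tau_v)$ in a given unit cube have dual measure $O(1)$. Indeed, by the theorems of Kronecker and Northcott, the map $\br\mapsto(\br,\Os_K)\in G$ is injective on a neighbourhood of $1$ whose size depends only on $d$. It suffices to apply Plancherel's formula to the indicator function of a small such neighbourhood, multiplied by $\prod r_v^{id_v\tau_v}$ with $(\tau_v)$ the centre of the cube.

The convolution of $(1+|\tau|)^{-1-\eps/q}$ with itself is at most a constant times the same function. So for $1\leq h\leq n+1$ the transform of $f^h$ at $\chi=|\cdot|^{it}$ is
\[
\ll(\mathcal LT^{d\beta+\eps})^h(1+|t|)^{-q-\eps}.
\]
Multiplying this transform by $u^{h\sigma+it}/2\pi$ and integrating over $t$ gives $\int_{G_u}(\theta-1)^h$. We may differentiate $q-1$ times under the integral sign. The lemma follows by the binomial theorem.
\end{proof}

\subsection{A bound for Hecke $L$-functions}
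We need a bound of Richert's type \cite{Ri}. Vinogradov's method has been applied to Hecke $L$-functions before, for instance by Coleman \cite{Co}. We require an absolute constant in the exponent and uniformity in $K$, so we give a proof. It follows the argument of Linnik and Karatsuba for the mean value and that of Vinogradov and Korobov for the bilinear sum; see \cite[Section 8.5]{IK} for the rational case.

\begin{lemma}\label{vmvt}
Let $g\geq2$ and $l\geq1$ be integers, and $s=gl$. Let $\U$ be the set of points of an ideal lattice $\Lambda$ in a box with $N\br/N\Lambda\leq M$, where $M\geq1$. The number $J_s$ of solutions in $\U$ of
\[
x_1^j+\dots+x_s^j=y_1^j+\dots+y_s^j\qquad(1\leq j\leq g)
\]
is $\ll_{d,g,l}M^{2s-g(g+1)/2+\delta_l}$, where $\delta_l=\frac12g^2(1-1/g)^l$.
\end{lemma}
\begin{proof}
For $l=1$ the $y_i$ are a permutation of the $x_i$, and Lemma \ref{box} gives $J_g\ll M^g$. We pass from $s$ to $s+g$. Take a sufficiently large but bounded number of consecutive primes $p>\max\{g,M^{1/(gd)}\}$, beginning with the least. They satisfy $p^d\asymp M^{1/g}$. After scaling we may assume that $\Lambda$ is an integral ideal coprime to them.

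Let $f(\alpha)=\sum_{x\in\U}\alpha(x,\dots,x^g)$ for characters $\alpha$ of $\Os_K^g$, so that $J=J_{s+g}=\int|f|^{2s+2g}$. By H\"older's inequality, the number of solutions with a repetition among $x_1,\dots,x_g$ or among $y_1,\dots,y_g$ is $\ll J^{1-1/(2s+2g)}$. So either $J\ll1$, or we may discard these solutions.

For any other solution, the product of the norms of the ideals $(x_i-x_j)\Lambda^{-1}$ and $(y_i-y_j)\Lambda^{-1}$, $i<j\leq g$, is a positive integer $\ll M^{g^2}$. One of our primes does not divide it. Hence $J\ll\int|F|^2|f|^{2s}$ for some $p$, where $F$ is the part of $f^g$ coming from tuples whose differences are coprime to $p$. Split $f=\sum_zf_z$ according to the $p^d$ classes $z$ modulo $p\Lambda$. By H\"older's inequality,
\[
J\ll p^{2sd}\max_z\int|F|^2|f_z|^{2s}.
\]

By translation invariance, the solutions counted by the last integral satisfy
\[
\sum_{i\leq g}(x_i-z)^j\equiv\sum_{i\leq g}(y_i-z)^j\pmod{p^j}\qquad(1\leq j\leq g).
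\]
There are $\ll M^g$ choices of $y_1,\dots,y_g$, and then $p^{dg(g-1)/2}$ choices for the left-hand sides modulo $p^g$. These determine $\prod_{i\leq g}(t-x_i)$ modulo $p^g$, by Newton's identities. In each local factor of $\Os_K/p^g\Os_K$ the roots differ by units, so they are determined up to order. By Lemma \ref{box} each class modulo $p^g\Lambda$ meets $\U$ in $O(1)$ points.

The remaining $2s$ variables lie in $z+p\Lambda$ and satisfy an inhomogeneous system. It has at most as many solutions as the homogeneous one, to which the induction hypothesis applies with $M^{1-1/g}$. The total exponent of $M$ is
\[
\frac{2s}g+g+\frac{g-1}2+\Big(1-\frac1g\Big)\Big(2s-\frac{g(g+1)}2+\delta_l\Big),
\]
which equals $2(s+g)-g(g+1)/2+\delta_{l+1}$.
\end{proof}

\begin{lemma}\label{richert}
For fixed $1/2\leq\sigma<1$ and all unitary characters $\chi$ of $G$ we have
\[
L(\sigma,\chi)\ll\Delta^{1/2+\eps}C(\chi)^{64(1-\sigma)^{3/2}+\eps}.
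\]
\end{lemma}
\begin{proof}
Write $C=C(\chi)$. Let $W$ be smooth, with bounded derivatives and support in a fixed compact subset of $(0,\infty)$. Suppose $C=B^\lambda$ with $B\geq1$ and $1\leq\lambda\ll1$. We first show that
\begin{equation}\label{short}
\sum_\fb\chi(\fb)W(N\fb/B)\ll\Delta^{1/2}B^{1-1/(24576\lambda^2)+\eps}.
\end{equation}

Choose a smooth function $\Psi$ of the $|x_v|$, compactly supported in $K_\infty^*$, whose integral over $\{N\br=y\}$ is $W(y)$. Put $F(x)=\Psi(x)\prod|x_v|^{-id_v\tau_v}$. By (\ref{unfold}) the sum in (\ref{short}) equals
\[
\int_{G_B}\overline\chi(a)\sum_{x\in\Lambda_a}F(x)\,da.
\]
Let $g=\lceil3\lambda\rceil$, $s=4g^2$, $T_v=1+|\tau_v|$ and $M=(BC^{-1/g})^{1/2}$. Then $3\lambda\leq g\leq4\lambda$ and $B^{1/3}\leq M\leq B^{3/8}$. The ideal lattices
\[
\Gamma_1=M^{-1/d}\Os_K,\qquad\Gamma_2=M^{1/d}\mathbf T^{1/g}\Lambda_a
\]
both have norm $1/M$. Let $\U_i=\{y\in\Gamma_i;\|y\|\leq c_0\}$ for a small constant $c_0$. Then $U=|\U_1||\U_2|\gg M^2/\Delta$.

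Replace $x$ by $x+\mathbf T^{-1/g}yz$ and average over $y\in\U_1$ and $z\in\U_2$. Only $x$ with all $|x_v|\asymp1$ contribute. By (\ref{unfold}) their number, integrated over $G_B$, is $\ll B^{1+\eps}$. For such $x$, Taylor expansion of the logarithm gives
\[
F(x+\mathbf T^{-1/g}yz)=\Phi(y,z)\,\mathbf e\Big(\sum_{j=1}^g\alpha_jy^jz^j\Big),\qquad|\alpha_{j,v}|\asymp|\tau_v|T_v^{-j/g}.
\]
Here $\mathbf e(\cdot)=\exp(2\pi i\Tr(\cdot))$, and $\Phi$ has bounded derivatives of every order on $\|y\|,\|z\|\leq2c_0$. A Fourier expansion of $\Phi$, after a smooth cutoff, separates the variables. So it suffices to bound $|S|/U$, where
\[
S=\sum_{y\in\U_1}\sum_{z\in\U_2}a_yb_z\,\mathbf e\Big(\sum_j\alpha_jy^jz^j\Big),\qquad|a_y|,|b_z|\leq1.
\]

Put $J=M^{2s-g(g+1)/2+\delta_{4g}}$. Apply H\"older's inequality in $y$, collect the $s$-tuples of $z$'s according to their power sums $m_j$, and apply H\"older's inequality again. With Lemma \ref{vmvt} this yields
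\[
|S|^{2s^2}\ll U^{2s(s-1)}J\sum_{m_1,\dots,m_g}\Big|\sum_ya_y'\,\mathbf e\Big(\sum_j\alpha_jm_jy^j\Big)\Big|^{2s}.
\]
Here $|a'_y|=1$, and $m_j$ runs over the points with $\|m_j\|\leq s$ of the ideal power $\Gamma_2^j$. Let $\omega\geq0$ be a Schwartz function on $K_\infty$ with $\omega\geq1$ on $\|\cdot\|\leq s$, whose Fourier transform is supported in $\|\cdot\|\leq1$. Inserting $\prod\omega(m_j)$ and expanding the power, we get $|S|^{2s^2}\ll U^{2s(s-1)}J^2\prod_j\Xi_j$, where
\[
\Xi_j=\sum_{h\in\Gamma_1^j,\ \|h\|\leq2s}\ \Big|\sum_{m_j\in\Gamma_2^j}\omega(m_j)\mathbf e(\alpha_jhm_j)\Big|\ll M^{2j}.
\]

For $j\geq g/2$ we can do better. Then $C_j=C^{1-j/g}\leq B^{j/3}\leq M^j$. By Poisson summation, $\Xi_j$ is at most a constant times $M^j$ times the number of pairs $(h,\zeta)$ with $\zeta$ in the dual of $\Gamma_2^j$ and $\|\alpha_jh-\zeta\|\leq1$. As $|\zeta_v|\ll T_v^{1-j/g}$, there are $\ll1+\Delta C_j/M^j\ll\Delta$ choices of $\zeta$. For each of them $h$ lies in a box with radii $\ll T_v^{j/g-1}$; where $|\tau_v|\leq1$ we simply use $\|h\|\leq2s$. Hence $\Xi_j\ll\Delta M^{2j}/C_j$.

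Now $\prod_{j\geq g/2}C_j\geq B^{(g^2-1)/32}\geq B^{g^2/36}$. Also $M^{2\delta_{4g}}\leq B^{g^2/144}$, because $\frac38\exp(-4)<\frac1{144}$. Altogether
\[
(|S|/U)^{2s^2}\ll\Delta^{2s+g}B^{-g^2/48}.
\]
Thus $|S|/U\ll\Delta^{1/2}B^{-1/(1536g^2)}$, which proves (\ref{short}).

Next, moving a line of integration to real part $0$ and using the convexity bound gives
\[
L(\sigma,\chi)=\sum_\fb\chi(\fb)N\fb^{-\sigma}\phi_1(N\fb/C)+O(\Delta^{1/2+\eps}C^\eps).
\]
If $\chi=|\cdot|^{i\tau}$ there is a polar term, but it is $O(\Delta^\eps)$ by the rapid decay of $\widetilde\phi_1$. Split the sum smoothly into ranges $N\fb\asymp B=C^y$ with $0\leq y\leq1$. Those with $y\leq\eps$ are estimated trivially. By (\ref{short}) each of the others is $\ll\Delta^{1/2}C^{(1-\sigma)y-y^3/24576+\eps}$. Finally,
\[
(1-\sigma)y-y^3/24576\leq\tfrac23\sqrt{8192}\,(1-\sigma)^{3/2}<64(1-\sigma)^{3/2}.\qedhere
\]
\end{proof}

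\subsection{Proof of Theorem \ref{main}}
Put $\eta=\kappa/d$. In all four cases $\eta<1$ and $\eta\leq\gamma$; this is the reason for the exception in (b). By Lemma \ref{sum} with $Q=B$ and by (\ref{fields}), it suffices to prove
\begin{equation}\label{goal}
E_K(u)\ll u^{n+1-\eta+\eps}\Delta^{\gamma-n/2}\qquad(u\geq\Delta).
\end{equation}
In case (a) this follows from Lemma \ref{als}.

For (b) we use the uniform version of Landau's estimate due to Lowry-Duda, Taniguchi and Thorne \cite[Theorem 3]{LTT}. It states that
\[
\R(y)\ll_d\Delta^{1/(d+1)}y^{(d-1)/(d+1)}(\log y)^{d-1},
\]
provided the right-hand side is bounded by the main term $c_KVy$. By Siegel--Brauer the proviso holds when $y\geq\Delta$ and $y$ exceeds a constant. For the other $y$ we have $\R(y)\ll\Delta^\eps y$. So $\R(y)\ll\Delta^{\eta+\eps}y^{1-\eta+\eps}$ for all $y>0$, and the same bound holds for $\partial^{-l}\R$. Now (\ref{reduce}) gives (\ref{goal}).

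In cases (c) and (d) we have $\eta\leq1/2$. If $\Delta>u^{2\eta}$, then (\ref{goal}) follows from (\ref{triv}) because $\gamma\geq1/2$. So let $\Delta\leq u^{2\eta}$, and apply Lemma \ref{hecke} with $T=u^\eta$. In case (d) take $\sigma=1-\eta$, $\mathcal L\ll\Delta^\eps$ and $\beta=\eps$. In case (c) take $1-\sigma=d^{-2/3}/4=10\eta$. Lemma \ref{richert} then allows $\mathcal L\ll u^{\eta+\eps}$ and $d\beta=8+\eps$. In both cases
\[
\partial^l\Theta_j(u^\pm)\ll u^{j(1-\eta)+\eps}.
\]
As $u^{1-\eta}\leq Y$, formula (\ref{expand}) yields $E_K(u)\ll Y^nu^{1-\eta+\eps}$, and (\ref{goal}) follows.\qed

\section{The mean size of the error term}\label{secmean}
We now prove Theorem \ref{th2}. So we work with the Weil height and assume $n>e+2$, whence $\gamma\geq3/2$. We put $B=X^d$ and use Lemma \ref{sum} with $Q=B$ on the whole interval $[X,2X]$.

\subsection{The upper bound}
Fix $\sigma$ with $1/2-1/(2d)<\sigma<1/2$. The approximate functional equation and the mean value theorem for Dirichlet polynomials \cite[Theorems 5.3 and 9.1]{IK} give, for $\tau\geq1$,
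\[
\int_{-\tau}^\tau|\zeta_K(1-\sigma+it)|^2\,dt\ll(\Delta\tau)^\eps\big(\tau+(\Delta\tau^d)^\sigma\big).
\]
Under $(\mathrm L_{1/2})$ the term $(\Delta\tau^d)^\sigma$ may be omitted. By the functional equation,
\[
\int_{1+|t|\asymp\tau}\Big|\frac{\zeta_K(\sigma+it)}{\sigma+it}\Big|^2dt\ll\Delta\tau^\eps\big(\tau^{d(1-2\sigma)-1}+\tau^{d(1-\sigma)-2}\big),
\]
again without the second term under $(\mathrm L_{1/2})$. The first exponent in the bracket is negative, and so is the second if $d\leq3$. The Mellin transform of $\partial^{-l}\R$ is $\zeta_K(s)/s^{l+1}$. Plancherel's formula, applied as in \cite[Section 12.5]{Ti}, therefore gives
\begin{equation}\label{ms}
\int_0^\infty|\partial^{-l}\R(y)|^2y^{-2\sigma-1}\,dy\ll\Delta.
\end{equation}

Let $U\geq\Delta$, and use a single value of $T$ for all $u\in[U,2^dU]$. If $d\leq3$, the first term in (\ref{reduce}) is $\ll U^{n+\sigma}\Delta^{1-n/2}$. Under $(\mathrm L_{1/2})$ we take $T=U$ instead. By Lemma \ref{hecke} the terms with $j\geq2$ in (\ref{expand}) are then $\ll Y^{n-1}u^{1+\eps}$, so that (\ref{reduce}) holds with first term $U^{n+\sigma}\Delta^{1-n/2}$.

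In both cases (\ref{ms}) shows that the root mean square of $E_K$ on $[U,2^dU]$ is $\ll U^{n+\sigma}\Delta^{1-n/2}$. By Lemma \ref{sum}, Minkowski's inequality and (\ref{fields}), the root mean square of $\Err$ on $[X,2X]$ is $\ll B^{n+\sigma}$. Taking $\sigma$ close to $1/2-1/(2d)$ gives the upper bound.

\subsection{The lower bound}
We first choose a frequency. Consider
\[
\Pi(z)=\sum_Kc_K^n\exp(i\pi r_K/4)\,\Delta^{1/2-z}\frac{\zeta_K(1-z)}{\zeta_K(n+z)}.
\]
On the line $\Re z=-1/2$ we expand both zeta functions. By (\ref{fields}) this gives an absolutely convergent series $\Pi(z)=\sum_\varrho p(\varrho)\varrho^z$ over the positive rationals.

\begin{lemma}
Some coefficient $p(\varrho)$ is non-zero.
\end{lemma}
\begin{proof}
By the convexity bound, $\Delta^{1/2-z}\zeta_K(1-z)\ll\Delta^{5/4}$ locally uniformly in $\Re z>-3/4$, $z\neq0$. So the sum defining $\Pi$ converges locally uniformly there, and it suffices to show that $\Pi$ is not identically zero near $z=2$. The functional equation reads
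\[
\Delta^{1/2-z}\zeta_K(1-z)=\Big(\frac{2\Gamma(z)\cos(\pi z/2)}{(2\pi)^z}\Big)^{r_K}\Big(\frac{(2\pi)^{1-2z}\Gamma(z)}{\Gamma(1-z)}\Big)^{s_K}\zeta_K(z).
\]
At $z=2$ the first bracket is non-zero and the second has a simple zero. Let $s_0$ be the least value of $s_K$ on $\coll$. The fields with $s_K=s_0$ all have the same signature. Hence the coefficient of $(z-2)^{s_0}$ in $\Pi$ is a non-zero multiple of
\[
\sum_{s_K=s_0}c_K^n\,\zeta_K(2)/\zeta_K(n+2)>0.\qedhere
\]
\end{proof}

Fix such a $\varrho$ and a non-zero smooth $\psi\geq0$ supported in $[1,2]$. Put
\[
f(y)=\psi(y^{1/d}/X)\exp\big(-2\pi id(\varrho y)^{1/d}\big),\qquad\mathcal J=\int f(x^d)\,d\Err(x).
\]
Partial integration gives $\mathcal J\ll\int_X^{2X}|\Err(x)|\,dx$. By Cauchy's inequality it is enough to prove
\begin{equation}\label{low}
|\mathcal J|\gg B^{n+1/2}X^{1/2}.
\end{equation}
By Lemma \ref{sum} and $X\leq B^{1/2}$,
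\[
\mathcal J=\sum_K\sum_{\Delta N\fb\leq B}\mu(\fb)\int f(uN\fb)\,dE_K(u)+O(B^{n+1/2+\eps}).
\]
Call an error in the term $(K,\fb)$ \emph{harmless} if it is
\[
\ll B^{n+1+\eps}\Delta^{-n/2}N\fb^{-n-1}\big(\Delta N\fb/B^{1/3}\big)^{3/2}.
\]
By (\ref{fields}) harmless errors add up to $O(B^{n+1/2+\eps})$. By (\ref{triv}) the entire term is harmless if $\Delta N\fb>B^{1/3}$.

So suppose $\Delta N\fb\leq B^{1/3}$. In Subsection \ref{secweil} take for $T$ a power of two with $T\asymp B$. Passing from $Z_K^*$ to $\widetilde Z$ changes each value of $f$ by $O(X/T)$, which is harmless. The integral of $f(uN\fb)$ against a fixed power of $u$ is $O(B^{-A})$. Put $g(u)=(-\partial)^qf(uN\fb)$. By (\ref{moment}) we are left with
\begin{equation}\label{terms}
\sum_{j=1}^{n+1}\binom{n+1}j\int_0^\infty g(u)(cu)^{n+1-j}\Theta_j(u)\,\frac{du}u.
\end{equation}
Here $g\ll X^q$, and $u\asymp B/N\fb$ on the support of $g$.

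\begin{lemma}
The terms with $j\geq2$ in (\ref{terms}) are harmless.
\end{lemma}
\begin{proof}
Write $\phi_T=\sum_Uf_U$ over the powers of two $U\leq T$, with $f_1=\phi_1$ and $f_U=\phi_U-\phi_{U/2}$. The function $f_U$ has scale $U$, and for $U>1$ it is supported in $|\log y|\leq2/U$. Accordingly $\theta=\sum_\bU\theta_\bU$, with $O(B^\eps)$ terms $\bU=(U_v)$. Let $U_{\mathbb R}$ and $U_{\mathbb C}$ be the products of the $U_v$ over the real and the complex places, and let $W=\max\{1,u/(\Delta U_{\mathbb R})\}^{2/3}$. We claim that on $G_u$
\[
\theta_\bU\ll B^\eps\sqrt{\Delta W}.
\]
If $U_{\mathbb C}\leq W$ this is Lemma \ref{poisson}. Otherwise choose $1\leq U'_v\leq U_v$ at the complex places with product $W$, and put $U_v'=U_v$ at the real places. Majorize $|f_{U_v}|$ by a function of scale $U_v'$ with integral $\ll1/U_v'$. Lemma \ref{poisson} for these majorants gives $\theta_\bU\ll B^\eps\sqrt{\Delta W}+Y/(U_{\mathbb R}W)$. The last term is at most $\sqrt{\Delta W}$, and the claim follows.

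In particular, if $U_v\geq X^{1-\eps}$ at $b$ real places, then since $X^b\leq B$,
\begin{equation}\label{piece}
\theta_\bU\ll B^\eps\sqrt\Delta\,(B/X^b)^{1/3}\ll Y\Delta N\fb\,B^{-2/3+\eps}X^{-b/3}.
\end{equation}

Expand $\theta^j$ into products of $j$ functions $\theta_\bU$. Suppose that at some place $v$ all $j$ factors have $U_v<X^{1-\eps}$. Lemma \ref{poisson}, used at that place, shows that $\partial^l$ of the integral of the product over $G_u$ is $\ll_lB^{O(1)}X^{(1-\eps)l}$. But $g$ oscillates with frequency $\asymp X$ in $\log u$. By repeated partial integration such a product contributes $O(B^{-A})$.

For every other product, the numbers $b$ belonging to its factors add up to at least $r_K$. We have $j\geq2$, $\Delta N\fb\leq B^{1/3}$ and $q-r_K/3\leq2d/3$. So (\ref{piece}) bounds the contribution by a constant times
\[
VY^{n+1}(\Delta N\fb)^2B^{-4/3+\eps}X^{q-r_K/3}\leq B^\eps VY^{n+1}\big(\Delta N\fb/B^{1/3}\big)^2,
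\]
which is harmless.
\end{proof}

It remains to evaluate the term $j=1$. Continuing (\ref{mellin}) past $s=1$ and $s=0$ gives $\int_0^\infty\Theta_1(u)u^{-z}\,du/u=\zeta_K(z)\widetilde\phi_T(z)^q$ for $\Re z<0$. Put $\widetilde f(s)=\int_0^\infty f(y)y^s\,dy/y$ and $z=-1/2+it$. The term $j=1$ equals
\[
\frac{(n+1)c^n}{2\pi}\int\zeta_K(z)\big((n+z)\widetilde\phi_T(z)\big)^qN\fb^{-n-z}\widetilde f(n+z)\,dt.
\]
Let $x_t=t/(2\pi\varrho^{1/d})$. Outside the range $X/2\leq x_t\leq4X$ we have $\widetilde f(n+z)\ll(X+|t|)^{-A}$. Inside it, $(n+z)\widetilde\phi_T(z)=1+O(1/X)$, and stationary phase and Stirling's formula give
\begin{align*}
\widetilde f(n+z)&=\sqrt{2\pi d/t}\,\exp(-i\pi/4-idt)\,x_t^{d(n+z)}\big(\psi(x_t/X)+O(1/X)\big),\\
\zeta_K(z)&=\big(\Delta(t/2\pi)^d\big)^{1/2-z}\exp(i\pi r_K/4+idt)\,\zeta_K(1-z)\big(1+O(1/X)\big).
\end{align*}
Note that $x_t^{d(n+z)}(t/2\pi)^{d(1/2-z)}=(t/2\pi)^{dn+d/2}\varrho^{-n-z}$.

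We multiply by $\mu(\fb)$ and sum over $K$ and $\fb$. By absolute convergence, the restriction $\Delta N\fb\leq B^{1/3}$ may be dropped as $X\to\infty$. With a constant $C_0\neq0$ we obtain
\[
\mathcal J=C_0\int_0^\infty t^{dn+(d-1)/2}\psi(x_t/X)\,\varrho^{-z}\Pi(z)\,dt+o(B^{n+1/2}X^{1/2}).
\]
Insert the series for $\Pi(z)$ and substitute $t=Xt'$. By the Riemann--Lebesgue lemma and dominated convergence, only the term $p(\varrho)\varrho^z$ survives in the limit. Hence $\mathcal J\sim C_1p(\varrho)X^{dn+(d+1)/2}$ with $C_1\neq0$. This proves (\ref{low}), and with it Theorem \ref{th2}.

\begin{thebibliography}{99}
\bibitem{BT} V. V. Batyrev and Yu. Tschinkel, \emph{Manin's conjecture for toric varieties}, J. Algebraic Geom. 7 (1998), 15--53.
\bibitem{Co} M. D. Coleman, \emph{A zero-free region for the Hecke $L$-functions}, Mathematika 37 (1990), 287--304.
\bibitem{Gao} X. Gao, \emph{On Northcott's Theorem}, Ph.D. thesis, University of Colorado, 1995.
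\bibitem{Gu} Q. Guignard, \emph{Counting algebraic points of bounded height on projective spaces}, J. Number Theory 170 (2017), 103--141.
\bibitem{Ha} G. H. Hardy, \emph{On the expression of a number as the sum of two squares}, Quart. J. Math. 46 (1915), 263--283.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.
\bibitem{LTT} D. Lowry-Duda, T. Taniguchi and F. Thorne, \emph{Uniform bounds for lattice point counting and partial sums of zeta functions}, Math. Z. 300 (2022); arXiv:1710.02190.
\bibitem{MV} D. Masser and J. D. Vaaler, \emph{Counting algebraic numbers with large height II}, Trans. Amer. Math. Soc. 359 (2007), 427--445.
\bibitem{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026, github.com/openai/math.
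\bibitem{Ri} H.-E. Richert, \emph{Zur Absch\"atzung der Riemannschen Zetafunktion in der N\"ahe der Vertikalen $\sigma=1$}, Math. Ann. 169 (1967), 97--101.
\bibitem{Scha} S. H. Schanuel, \emph{Heights in number fields}, Bull. Soc. Math. France 107 (1979), 433--449.
\bibitem{S1} W. M. Schmidt, \emph{Northcott's theorem on heights I. A general estimate}, Monatsh. Math. 115 (1993), 169--181.
\bibitem{S2} W. M. Schmidt, \emph{Northcott's theorem on heights II. The quadratic case}, Acta Arith. 70 (1995), 343--375.
\bibitem{S3} W. M. Schmidt, \emph{Number fields of given degree and bounded discriminant}, Ast\'erisque 228 (1995), 189--195.
\bibitem{Sk} M. M. Skriganov, \emph{Constructions of uniform distributions in terms of geometry of numbers}, Algebra i Analiz 6 (1994), 200--230.
\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.
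\bibitem{W1} M. Widmer, \emph{Counting points of fixed degree and bounded height}, Acta Arith. 140 (2009), 145--168; arXiv:1204.1745.
\bibitem{W2} M. Widmer, \emph{Counting primitive points of bounded height}, Trans. Amer. Math. Soc. 362 (2010), 4793--4829; arXiv:1204.0927.
\end{thebibliography}
\end{document}
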